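\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbb{B}^{N}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\var}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tO}{\widetilde{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Solvability and sign changing solutions of the Brezis-Nirenberg problem in the Hyperbolic space in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the Brezis-Nirenberg problem in the Hyperbolic space of dimension $N\ge3$ has a nontrivial $H^1$ solution if and only if $\frac{N(N-2)}4<\la<\frac{(N-1)^2}4$, and that it then has infinitely many sign changing solutions. This includes $N=3$, where there is no positive solution. We also show that radial sign changing solutions exist only when $N\ge7$.
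\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{main}
-\De_{\bn}u-\la u=|u|^{2^*-2}u,\qquad u\in H^1(\bn),
\end{equation}
on the ball model $\bn$ of the Hyperbolic space, where $N\ge3$, $2^*=\frac{2N}{N-2}$ and $\la\in\R$. The energy of a solution is $\frac1N\int|u|^{2^*}dV_{\bn}$. We put
\[
\la_0=\frac{N(N-2)}4,\qquad \la_1=\frac{(N-1)^2}4 .
\]

Mancini and Sandeep \cite{MS} proved that for $\la<\la_1$ a positive solution exists exactly when $N\ge4$ and $\la>\la_0$. Bhakta and Sandeep \cite{BS} found a radial sign changing solution for $N\ge7$ and excluded such solutions for $N=3$. Ganguly and Sandeep \cite{GS} proved that there is no nontrivial solution for $\la\le\la_0$, and that there are infinitely many radial sign changing solutions for $N\ge7$ and $\la_0<\la<\la_1$. Recently Manna and Manna \cite{MM} obtained $\lfloor N/4\rfloor$ nonradial sign changing solutions for $N\ge4$ in the same range of $\la$. This gives one such solution for $N=4,5,6$. For $N=3$, as far as we know, no nontrivial solution has been found for any $\la$. Our main result removes the restriction on the dimension.

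\begin{theorem}\label{T:exist}
Let $N\ge3$ and $\la_0<\la<\la_1$. Then \eqref{main} has a sequence of sign changing solutions whose energies tend to infinity. None of them is radial about any point.
\end{theorem}

In particular, infinitely many of these solutions are distinct modulo isometries.

The next question is what happens for larger $\la$. For $\la>\la_1$, positive solutions were excluded in \cite{MS}, radial ones in \cite{CM}, and solutions with a large enough symmetry group in \cite{MM}, where the general case is posed as a question. We answer it for \eqref{main}, including the endpoint.

\begin{theorem}\label{T:large}
If $N\ge3$ and $\la\ge\la_1$, then \eqref{main} has no nontrivial solution.
\end{theorem}

Finally, the hypothesis $N\ge7$ of \cite{BS,GS} is optimal among radial functions. In a Euclidean ball a similar obstruction for small $\la$ is due to Atkinson, Brezis and Peletier \cite{ABP}. Here it holds for all $\la$.

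\begin{theorem}\label{T:radial}
If $3\le N\le6$, then \eqref{main} has no radial sign changing solution.
\end{theorem}

Together with the two results of \cite{GS} quoted above, these theorems give:

\begin{corollary}
Let $N\ge3$ and $\la\in\R$. Problem \eqref{main} has a nontrivial solution if and only if $\la_0<\la<\la_1$. It has a radial sign changing solution if and only if in addition $N\ge7$. In both cases there are infinitely many.
\end{corollary}

Most of the work goes into Theorem \ref{T:exist} for $N=3$. We use the crown solution of del Pino, Musso, Pacard and Pistoia \cite{DMPP}, whose nondegeneracy was proved by Musso and Wei \cite{MW}. After an inversion at one of its zeros it decays like a dipole. We take this idea from Sun, Wei and Yang \cite{SWY}, who solve the Brezis-Nirenberg problem in the Euclidean three dimensional ball with a ring of inverted crowns near the boundary. The use of the number of bubbles as the large parameter goes back to Wei and Yan \cite{WY}.

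In the Hyperbolic space there is no boundary to hold such a ring in place, so a different balance is needed. We put two positive bubbles on an axis and separate them by $n$ concentric rings of $k$ bubbles each. One ring screens only a fraction of order $1/\log k$ of the interaction. With $n$ of order $\log k$, we can tune $k$ so that the leading term of the energy almost cancels. One ring is made of inverted crowns, and its tendency to expand balances the tendency of the whole configuration to shrink.

For $N\ge4$ we use equivariant minimisation as in Clapp \cite{C} and in \cite{MM}. The only new point there is a sequence of groups along which the energy diverges.

Section 2 describes the building blocks in dimension three, and Section 3 contains the asymptotic estimates and the finite dimensional reduction. The nonexistence theorems are proved in Section 4 and the existence theorem in Section 5. Standard facts are collected in the Appendix.

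\medskip\noindent
{\bf Notations.} We write $\mu=\la-\la_0$, $V(x)=4(1-|x|^2)^{-2}$ and, when $\la<\la_1$, $\kappa=\sqrt{\la_1-\la}$. The Euclidean ball of radius $r$ about $0$ is $B_r$, and $\|v\|=\|\nabla v\|_2$. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$. Constants $c,C>0$ do not depend on $n$ or $k$, and $A\asymp B$ means $cB\le A\le CB$. Both $A\lesssim B$ and $A=\tO(B)$ mean that $|A|\le C_\eta k^\eta B$ for every $\eta>0$.

\section{Building blocks}

In Sections 2 and 3 we take $N=3$ and $\frac34<\la<1$. Thus $\mu,\kappa>0$ and $\mu+\kappa^2=\frac14$.

We first choose the rings. Put
\[
f(t)=(2\cosh t)^{-1/2},\qquad
\cK(t)=\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{\sqrt{2\cosh t-2\cos\theta}},\qquad
L_k=\frac1k\sum_{l=1}^{k-1}\frac1{2\sin\frac{\pi l}k}.
\]
For $\tau\in(0,\infty)^n$ and $t_1<\dots<t_n$ define
\begin{equation}\label{Lambda}
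\La=1-4\sum_i\tau_if(t_i)+L_k\sum_i\tau_i^2+\sum_{i\ne j}\tau_i\tau_j\cK(t_i-t_j),
\qquad w=2-\sum_i\tau_ie^{t_i/2}.
\end{equation}
These will be the Coulomb interaction and the total charge of our configuration.

\begin{theorem}\label{T:rings}
For every large $n$ there is an integer $k$ with $\log k\asymp n$ such that
$k^{-1/2}\le\inf\La\le2k^{-1/2}$. Moreover, whenever $\La(\tau,t)\le k^{-1/3}$,
\begin{equation}\label{ringbounds}
\tau_i\asymp n^{-1},\qquad |t_i|\le C,\qquad t_{i+1}-t_i\ge cn^{-2},\qquad c\le w\le2 .
\end{equation}
\end{theorem}

\begin{proof}
The kernel $\cK$ is even and decreasing in $|t|$, and $\cK(t)=\frac1\pi\log\frac1{|t|}+O(1)$ near $0$. Since $e^{|t|/2}\cK(t)$ is the mean of $|1-e^{-|t|+i\theta}|^{-1}$, we have $\cK(t)\ge e^{-|t|/2}$. Poisson's formula for the half space gives
\[
\frac1{2\pi}\int_{\R^2}\frac{dy}{(1+|y|^2)^{3/2}|x-y|}=\frac1{\sqrt{1+|x|^2}},\qquad x\in\R^2 .
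\]
In the variable $t=\log|x|$ this says $\cK*f^3=f$. Also $\int f^4=\frac12$. Finally $L_k=\frac1\pi\log k+\mathrm{const}+O(1/k)$, because $\frac1{2\sin\pi x}-\frac1{2\pi x}-\frac1{2\pi(1-x)}$ is smooth on $[0,1]$.

{\it Step 1: choice of $k$.} Let $\ell(L)$ be the infimum of $\La$ with $L$ in place of $L_k$. Dropping the last sum and using $f^2\le\frac12$ gives $\ell(L)\ge1-2n/L$. In the other direction, let $M=\int f^3$, take $\tau_i=2M/n$, and choose the $t_i$ independently with density $f^3/M$. Their order is irrelevant, since $\La$ is symmetric. The expectation of $\La$ is at most $1-4+4M^2L/n+2$. Hence, for some $c_0>0$, we have $\ell(L)<0$ when $L\le2c_0n$.

Let $k$ be the least integer with $L_k\ge c_0n$ and $\ell(L_k)\ge k^{-1/2}$. Then $L_k>2c_0n$, so $L_{k-1}\ge c_0n$. By minimality $\ell(L_{k-1})<(k-1)^{-1/2}$, and so $L_{k-1}<4n$. Thus $\log k\asymp n$. If $L\ge c_0n$ and $\La\le1$, then $L|\tau|^2\le\sqrt{8n}\,|\tau|$, so $|\tau|\le1$ for large $n$. Therefore
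\[
\ell(L_k)\le\ell(L_{k-1})+C/k\le2k^{-1/2}.
\]

{\it Step 2: bounds on $\tau_i$ and $t_i$.} Let $\La(\tau,t)\le k^{-1/3}$ and write $\La=1-4A+B$ with $A=\sum\tau_if(t_i)$. Since $\La(\theta\tau,t)>0$ for all $\theta>0$, we have $B\ge4A^2$. So $(1-2A)^2\le\La$, and $A\le\frac34$. Put
\[
u_i(t)=2f(t)-\sum_{j\ne i}\tau_j\cK(t-t_j),\qquad M_i=\sup u_i\le\sqrt2 .
\]
As $\int u_if^3\ge1-A\ge\frac14$, we get $M_i\ge c$. The terms of $\La$ involving $(\tau_i,t_i)$ are $L_k\tau_i^2-2\tau_iu_i(t_i)$, and their infimum is $-M_i^2/L_k$. Since $\inf\La>0$,
\[
L_k^{-1}(L_k\tau_i-M_i)^2+2\tau_i\big(M_i-u_i(t_i)\big)\le k^{-1/3}.
\]
This gives $\tau_i\asymp1/n$, and then $2f(t_i)\ge u_i(t_i)\ge c$. Hence $|t_i|\le C$.

{\it Step 3: the gaps and $w$.} Increase all $t_j$ with $j>i$ by $n^{-2}$. Then $A$ changes by $O(n^{-2})$ and no term of the last sum in \eqref{Lambda} increases. Hence
\[
\tau_i\tau_{i+1}\big[\cK(t_{i+1}-t_i)-\cK(n^{-2})\big]\le Cn^{-2},
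\]
which gives $t_{i+1}-t_i\ge cn^{-2}$. Lastly, $f(t)\le e^{-t/2}$ and $\cK(t)\ge e^{-|t|/2}$ yield $c\le u_n(t_n)\le e^{-t_n/2}w+\tau_n$. So $w\ge c$.
\end{proof}

From now on $k=k(n)$ is this integer. In particular $n\lesssim1$.

We turn to the profiles. For a solution $Q\in D^{1,2}(\R^3)$ of $-\De Q=Q^5$, let $\cN(Q)$ be the kernel of $-\De-5Q^4$ in $D^{1,2}(\R^3)$. For the standard bubble $U=3^{1/4}(1+|x|^2)^{-1/2}$ it is spanned by $\frac12U+x\cdot\nabla U$ and the $\partial_iU$. We will use the following result.

\begin{theorem}[\cite{DMPP}, \cite{MW}]\label{T:crown}
There are an integer $l\ge3$ and a sign changing solution $Q\in D^{1,2}(\R^3)$ of $-\De Q=Q^5$ with the following properties. It is invariant under the rotation by $2\pi/l$ about the $x_3$ axis, the reflection $x_3\mapsto-x_3$ and the Kelvin transform. The space $\cN(Q)$ is spanned by the nine functions
\begin{gather*}
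Z_0=\tfrac12Q+x\cdot\nabla Q,\qquad \partial_iQ\quad(1\le i\le3),\\
(x_i\partial_j-x_j\partial_i)Q\quad(1\le i<j\le3),\qquad |x|^2\partial_iQ-2x_iZ_0\quad(i=1,2).
\end{gather*}
\end{theorem}

Let $\varpi(x)=(2x,|x|^2-1)/(1+|x|^2)\in S^3$, and write $Q=U\cdot(\hat Q\circ\varpi)$. By elliptic regularity $\hat Q$ is smooth on $S^3$.

\begin{lemma}\label{L:zero}
There is $\xi\in S^3$ with $\xi_3=0$, $\hat Q(\xi)=0$ and $\nabla\hat Q(\xi)\ne0$.
\end{lemma}

\begin{proof}
The Kelvin transform of $\partial_3Q$ is $|x|^2\partial_3Q-2x_3Z_0$. It belongs to $\cN(Q)$, is odd in $x_3$, and is invariant under the rotation by $2\pi/l$. Averaging the nine functions over these symmetries shows that it equals $\sigma\partial_3Q$ for a constant $\sigma$. As the Kelvin transform is an involution, $\sigma=\pm1$. Thus $Q$ is invariant under the conformal flow of $(|x|^2-\sigma)e_3-2x_3x$.

If $\sigma=-1$, this flow is conjugate to the dilations, which fix no nonzero function in $L^6$. So $\sigma=1$, which means that $\hat Q$ is invariant under rotations of the $(\xi_3,\xi_4)$ plane. Hopf's lemma, applied to a ball in $\{Q>0\}$ that touches $\{Q=0\}$, gives a zero with nonzero gradient. Rotate it into $\{\xi_3=0\}$.
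\end{proof}

Identify $SO(3)$ with the rotations of $\R^4$ fixing $e_3$. For $O\in SO(3)$ put $Q_O(x)=U(x)\hat Q(O\varpi(x))$. This is a compact family of solutions, even in $x_3$. The Kelvin transform of $Q_O$ is smooth in $(O,x)$, so
\begin{equation}\label{far}
Q_O(x)=\frac{\alpha(O)}{|x|}+\frac{p(O)\cdot x}{|x|^3}+O(|x|^{-3}),
\end{equation}
and this expansion can be differentiated in $x$ and $O$. Here $\alpha=3^{1/4}\hat Q(Oe_4)$ and $p_i=2\cdot3^{1/4}\nabla\hat Q(Oe_4)\cdot Oe_i$, so $p_3=0$. Green's formula gives
\begin{equation}\label{moments}
\int Q_O^5=4\pi\alpha,\qquad\int x\,Q_O^5=4\pi p .
\end{equation}
The conformal vector fields commuting with $x_3\mapsto-x_3$ are spanned by the two horizontal translations, the dilation and the generators of $SO(3)$. Hence Theorem \ref{T:crown} implies:
\begin{equation}\label{onto}
\parbox{0.8\textwidth}{every element of $\cN(Q_O)$ that is even in $x_3$ is obtained by varying $O$, the scale and the horizontal position of $Q_O$.}
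\end{equation}

Define
\[
b=2p_2^2-p_1^2,\qquad\cZ=\{O:\alpha(O)=0,\ b(O)>0\},\qquad m(\omega)=\int Q_\omega^2\quad(\omega\in\cZ).
\]
By Lemma \ref{L:zero}, $\cZ$ is nonempty. It is a surface on which $d\alpha\ne0$. By \eqref{far}, $m$ is finite and smooth on $\cZ$, and $m\ge c$. Consequently $m^3/b^2$ has compact sublevel sets in $\cZ$. Near any compact part of $\cZ$ we use coordinates $O=O(\omega,\beta)$ on $SO(3)$, with $O(\omega,0)=\omega\in\cZ$ and $\alpha(O(\omega,\beta))=\beta$.

\section{Asymptotic estimates}

By \eqref{conf} and a dilation, solutions of \eqref{main} correspond, for any $s>0$, to critical points of
\[
J_s(v)=\frac12\int\big(|\nabla v|^2-\mu V_sv^2\big)-\frac16\int v^6,\qquad v\in H^1_0(B_{1/s}),
\]
where $V_s(x)=s^2V(sx)$. The correspondence preserves the energy.

Fix any $C_1>1$ and any relatively compact open set $\cZ_0\subset\cZ$. Our parameters are $a,\var,s$ and $y=(\tau,t,\varphi,\omega)$. We call them admissible if
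\[
ak^{15/4},\ \var k^4,\ sk^{1/2}\in(C_1^{-1},C_1),\quad
\La(\tau,t)<k^{-1/3},\quad\varphi\in(\R/2\pi\mathbb Z)^n,\quad\omega\in\cZ_0 .
\]
All estimates below are uniform on this set. Put $\rho_i=e^{t_i}$. The aim of the section is the following theorem, in which $\zeta$ is the Riemann zeta function.

\begin{theorem}\label{T:red}
For large $n$ there is a smooth function $F$ of the admissible parameters such that every critical value of $F$ is the energy of a solution of \eqref{main}. Moreover, for a constant $c_k\asymp nk$ and every $\cD\in\{a\partial_a,\var\partial_\var,s\partial_s\}$,
\begin{equation}\label{expansion}
|F-c_k-F_0|+|\cD(F-F_0)|\lesssim k^{-33/4},
\end{equation}
where
\[
F_0=2\pi a^2(2\kappa w^2s-\La)+\frac{\zeta(3)\,b(\omega)}{2\pi^2\rho_1^3}\,k^4\var^3-2\mu\,m(\omega)\,ks^2\var^2 .
\]
\end{theorem}

The proof needs an approximate solution and three propositions. We use $nk+2$ bubbles
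\[
U_\nu(x)=\var_\nu^{-1/2}Q_\nu\Big(\frac{x-x_\nu}{\var_\nu}\Big).
\]
The charge $q_\nu$ and the dipole moment $P_\nu$ of $U_\nu$ are defined by
\begin{equation}\label{multipole}
U_\nu(x)=\frac{q_\nu}{|x-x_\nu|}+\frac{P_\nu\cdot(x-x_\nu)}{|x-x_\nu|^3}+O\Big(\frac{\var_\nu^{5/2}}{|x-x_\nu|^3}\Big),\qquad|x-x_\nu|\ge\var_\nu .
\end{equation}
If $Q_\nu=\pm U$, then $P_\nu=0$ and the charge determines the scale: $\var_\nu=q_\nu^2/\sqrt3$. The bubbles are as follows.
\begin{itemize}
\item At each of $\pm e_3$ there is a bubble with $Q_\nu=U$ and $q_\nu=a$.
\item For $1\le i\le n$, the $i$th ring has centres $\mathcal R(\rho_ie_1)$, where $\mathcal R$ runs over the rotations about the $x_3$ axis by $\varphi_i+2\pi l/k$, $0\le l<k$. Its charges are $q_\nu=-a\tau_i\sqrt{\rho_i}/k$.
\item On the rings $i\ge2$ we take $Q_\nu=-U$. On the first ring we take $\var_\nu=\var$ and $Q_\nu=Q_{O(\omega,\beta)}\circ\mathcal R^{-1}$, where $\beta=q_\nu/\sqrt\var=\tO(k^{-11/4})$.
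\end{itemize}
The configuration is invariant under the group $\mathcal G$ generated by the rotation by $2\pi/k$ and $x_3\mapsto-x_3$. By \eqref{ringbounds}, $|x_\nu|\asymp1$, the centres are at mutual distance at least $c/k$, and
\begin{equation}\label{sums}
\sum q_\nu=aw,\qquad\sum|q_\nu|\le Ca,\qquad\sum\var_\nu^{j/2}\lesssim k^{1-2j}\quad(j\ge1).
\end{equation}
Let $c_k=\frac13\sum\int_{\R^3}U_\nu^6$, which does not depend on the parameters.

The function $g(r)=(1-r)^{\frac12+\kappa}(1+r)^{\frac12-\kappa}$ solves $g''+\mu Vg=0$. Hence $(-\De-\mu V_s)\frac{g(s|x|)}{|x|}=4\pi\delta_0$. Let $\gamma(r)=(g(r)-\chi(r))/r$. It is bounded and smooth on $[0,1)$, with $\gamma(0)=-2\kappa$, and $\gamma(|x|)\in H^1_0(B_1)$ because $\kappa>0$. With $\chi_s=\chi(s|x|)$, define
\begin{equation}\label{W}
W=\chi_s\sum U_\nu+aws\,\gamma(s|x|)\in H^1_0(B_{1/s}).
\end{equation}
Writing $S=\sum U_\nu-aw/|x|$, we have $W=\chi_sS+aw\,g(s|x|)/|x|$. Therefore
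\begin{equation}\label{LW}
(-\De-\mu V_s)W=\chi_s\sum U_\nu^5+E,\qquad
E=-\mu V_s\chi_sS-2\nabla\chi_s\cdot\nabla S-S\De\chi_s .
\end{equation}

We record some pointwise bounds. Put
\[
d_\nu=\var_\nu+|x-x_\nu|,\qquad\theta_\nu=\frac{\var_\nu^{1/2}}{d_\nu},\qquad
\Theta_\nu=\frac{|q_\nu|}{d_\nu}+\frac{\var_\nu^{3/2}}{d_\nu^2},\qquad\bar a=\frac a{1+|x|}.
\]
Then $|\nabla^jU_\nu|\le C_j\Theta_\nu d_\nu^{-j}$ and $\Theta_\nu\le C\theta_\nu$. Let $\Omega_\nu$ be the set of points of $B_{1/s}$ whose nearest centre is $x_\nu$, and let $D_\nu\subset\Omega_\nu$ be the ball of radius $c/k$ about $x_\nu$.

On $\Omega_\nu$ we have $d_{\nu'}\ge\frac12|x_\nu-x_{\nu'}|$. The sum of $|x_\nu-x_{\nu'}|^{-j}$ over the $\nu'\ne\nu$ in any one ring is $\tO(k^j)$ for $j=1,2$. Since $\var^{3/2}k^2\le a$, the function $A_\nu=W-U_\nu$ satisfies
\begin{equation}\label{ambient}
\begin{gathered}
|A_\nu|+\sum_{\nu'\ne\nu}\Theta_{\nu'}\lesssim\bar a\quad\text{on }\Omega_\nu,\qquad
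|\nabla^jA_\nu|\lesssim k^ja\quad\text{on }D_\nu\quad(j\le2),\\
\Theta_\nu\lesssim k\bar a\quad\text{outside }D_\nu .
\end{gathered}
\end{equation}
By \eqref{sums} we also have
\begin{equation}\label{theta}
\sum_{\nu'\ne\nu}\theta_{\nu'}\lesssim\frac1{1+|x|}\quad\text{on }\Omega_\nu,
\qquad\text{hence}\qquad\|W\|_6+\Big\|\sum\theta_\nu\Big\|_6\lesssim k^{1/6}.
\end{equation}
Finally fix $R_0\ge2\max|x_\nu|$, independent of $n$. By \eqref{multipole} and \eqref{sums},
\begin{equation}\label{S}
\|S\|_{L^{6/5}(B_{R_0})}\lesssim a,\qquad|S|+|x||\nabla S|\lesssim a|x|^{-2}\quad\text{for }|x|\ge R_0 .
\end{equation}

\begin{proposition}\label{P:error}
$\|J_s'(W)\|_{H^{-1}}\lesssim k^{-9/2}$.
\end{proposition}

\begin{proof}
By \eqref{ambient}, $|\chi_s\sum U_{\nu'}^5-W^5|\lesssim\theta_\nu^4a+\bar a^5$ on $\Omega_\nu$. Since $\|\theta_\nu^4\|_{6/5}\le C\var_\nu^{1/2}$, the $L^{6/5}$ norm of this difference is $\tO(a/k)=\tO(k^{-19/4})$. By \eqref{S}, $\|E\|_{6/5}\lesssim s^{3/2}a\asymp k^{-9/2}$.
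\end{proof}

\begin{proposition}\label{P:energy}
$J_s(W)=c_k+F_0+\tO(k^{-33/4})$.
\end{proposition}

\begin{proof}
By \eqref{LW},
\[
J_s(W)=\int\Big(\frac12\chi_sW\sum U_\nu^5-\frac16W^6\Big)+\frac12\int EW .
\]
Outside $\bigcup D_\nu$ the first integrand is $\tO(k^6\bar a^6)$, and so is $U_\nu^6$ outside $D_\nu$. On $D_\nu$ the integrand is $\frac13U_\nu^6-\frac12U_\nu^5A_\nu+\tO(\theta_\nu^4a^2+a^6)$, and $\int\theta_\nu^4\le C\var_\nu$. By \eqref{moments}, \eqref{ambient} and Taylor's formula,
\[
\int_{D_\nu}U_\nu^5A_\nu=4\pi\big(q_\nu A_\nu(x_\nu)+P_\nu\cdot\nabla A_\nu(x_\nu)\big)+\tO(k^2a\var_\nu^{5/2}).
\]
Summing, we get
\begin{equation}\label{J1}
J_s(W)=c_k-2\pi\sum_\nu\big(q_\nu A_\nu(x_\nu)+P_\nu\cdot\nabla A_\nu(x_\nu)\big)+\frac12\int EW+\tO(k^{-10}).
\end{equation}
On $D_\nu$ we have $A_\nu=\sum_{\nu'\ne\nu}U_{\nu'}+aws\gamma(s|x|)$. Insert \eqref{multipole}. The remainders change $A_\nu(x_\nu)$ by $\tO(k^{-6})$ and $\nabla A_\nu(x_\nu)$ by $\tO(k^{-5})$. As $\sum|P_\nu|\lesssim k^{-5}$, they contribute $\tO(k^{-9})$ to the sum in \eqref{J1}. Four kinds of terms remain.

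(i) The term containing $\gamma$ contributes $-2\kappa sa^2w^2+\tO(s^2a^2)$.

(ii) The charge--charge terms contribute
\[
\sum_{\nu\ne\nu'}\frac{q_\nu q_{\nu'}}{|x_\nu-x_{\nu'}|}=a^2\La+\tO(a^2/k).
\]
Indeed, the pair $\pm e_3$, its interaction with the rings, and the interactions within each ring give exactly the first three terms of \eqref{Lambda}. Two different rings give $a^2\tau_i\tau_j$ times a $k$ point Riemann sum for $\cK(t_i-t_j)$, whose integrand has Lipschitz constant $O(n^4)$.

(iii) The charge--dipole terms contribute $2\sum_\nu P_\nu\cdot\sum_{\nu'\ne\nu}q_{\nu'}\frac{x_{\nu'}-x_\nu}{|x_{\nu'}-x_\nu|^3}$, where $\nu$ runs over the first ring. The centres outside this ring contribute $\tO(a)$ to the inner sum. Within the ring the tangential components cancel, and the radial component of $x_{\nu'}-x_\nu$ has size $|x_{\nu'}-x_\nu|^2/(2\rho_1)$. This gives $\tO(a)$ again. So these terms are $\tO(k^{-5}a)$.

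(iv) The dipole--dipole terms involve only the first ring. Let $\nu'$ be the $l$th neighbour of $\nu$, $0<|l|\le k/2$, and let $e$ be the direction of $x_\nu-x_{\nu'}$. It is within $O(|l|/k)$ of the tangent to the ring. Since $|p|^2-3p_2^2=-b$,
\[
\frac{P_\nu\cdot P_{\nu'}-3(P_\nu\cdot e)(P_{\nu'}\cdot e)}{|x_\nu-x_{\nu'}|^3}
=\Big(\frac{k\var}{2\pi\rho_1|l|}\Big)^3\Big(-b(\omega)+O\Big(\frac{|l|}k\Big)\Big).
\]
The total is $-2\zeta(3)b(\omega)k^4\var^3(2\pi\rho_1)^{-3}+O(k^{-9})$.

All the errors in (i)--(iv) are $\tO(k^{-17/2})$. We have thus obtained the first two terms of $F_0$.

It remains to compute $\int EW$. Outside $B_{R_0}$ we have $|EW|\lesssim s^2a^2|x|^{-3}$, which contributes $\tO(s^2a^2)$. Let $T$ be the sum of the bubbles of the first ring with $\beta$ replaced by $0$. This replacement changes $U_\nu$ by at most $C|q_\nu|/d_\nu$. So $S-T$ and $W-T$ are $O(a)$ in $L^2(B_{R_0})$. Since $\int d_\nu^{-2}d_{\nu'}^{-2}\le C/|x_\nu-x_{\nu'}|$,
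\[
\int_{B_{R_0}}T^2=m(\omega)k\var^2+\tO(k^2\var^3).
\]
On $B_{R_0}$ we have $E=-\mu(4s^2+O(s^4))S$. Therefore
\[
\frac12\int EW=-2\mu\,m(\omega)ks^2\var^2+\tO(s^2a\sqrt k\,\var),
\]
and $s^2a\sqrt k\,\var\asymp k^{-33/4}$.
\end{proof}

Let $\cN_\nu=\cN(U_\nu)$ and $\psi_\nu=\var_\nu^{-2}\chi(|x-x_\nu|/\var_\nu)$. By scaling, compactness of the family of profiles and unique continuation,
\begin{equation}\label{kernel}
|Z|\le C\|Z\|\theta_\nu,\qquad\int\psi_\nu Z^2\ge c\|Z\|^2\qquad(Z\in\cN_\nu).
\end{equation}

\begin{proposition}\label{P:LS}
For large $n$ there are $\phi\in H^1_0(B_{1/s})$ and $Z_\nu\in\cN_\nu$ such that
\begin{equation}\label{aux}
J_s'(W+\phi)=\sum\psi_\nu Z_\nu,\qquad\int\psi_\nu Z\phi=0\quad\text{for all $\nu$ and all }Z\in\cN_\nu,
\end{equation}
and $\|\phi\|^2+\sum\|Z_\nu\|^2\lesssim k^{-9}$. This solution is invariant under $\mathcal G$ and, after scaling back to $B_1$, depends smoothly on the parameters.
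\end{proposition}

\begin{proof}
On the Hilbert sum $H^1_0(B_{1/s})\oplus\bigoplus\cN_\nu$ consider the quadratic form
\[
\mathcal B(\phi,Z)=J_s''(W)[\phi,\phi]-2\sum\int\psi_\nu Z_\nu\phi .
\]
We claim that the associated self-adjoint operator has a uniformly bounded inverse. Decompose $\phi=h+\sum\phi_\nu$ orthogonally, with $\phi_\nu\in H^1_0(D_\nu)$ and $h$ harmonic in every $D_\nu$. On the ball concentric with $D_\nu$ of half the radius, $|h|\le Ck^{1/2}\|h\|_6$. Using H\"older's inequality on the rest of $D_\nu$, we get
\[
\sum\int_{D_\nu}\theta_\nu^4h^2\le C\sum(k\var_\nu+k^2\var_\nu^2)\|h\|^2\lesssim k^{-2}\|h\|^2 .
\]
Also $|\psi_\nu Z_\nu|\le C\|Z_\nu\|\theta_\nu^5$, and $V_s\le Cs^2$ on $B_{R_0}$. By \eqref{ambient} and $\|\theta_\nu^3\|_{3/2}\le C\var_\nu^{1/2}$, we have $\|W^4-\sum U_\nu^4\mathbf 1_{D_\nu}\|_{3/2}\to0$. Hence $\mathcal B$ differs by $o(1)$ in norm from the block diagonal form
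\[
\int\big(|\nabla h|^2-\mu V_sh^2\big)+\sum_\nu\int_{D_\nu}\big(|\nabla\phi_\nu|^2-5U_\nu^4\phi_\nu^2-2\psi_\nu Z_\nu\phi_\nu\big).
\]
The first block is at least $(1-4\mu)\|h\|^2$ by \eqref{hardy}. After scaling, the block $\nu$ is the restriction to $H^1_0(B_R)\oplus\cN(Q_\nu)$, with $R=c/(k\var_\nu)\to\infty$, of the form
\[
\int_{\R^3}\big(|\nabla\phi|^2-5Q_\nu^4\phi^2-2\chi(|x|)Z\phi\big)\qquad\text{on }D^{1,2}(\R^3)\oplus\cN(Q_\nu).
\]
The operator of this form is a compact perturbation of the identity. If $(\phi,Z)$ is in its kernel, testing the first equation with $Z$ gives $\int\chi Z^2=0$, so $Z=0$. Then $\phi\in\cN(Q_\nu)$, and the second equation gives $\phi=0$. So the operator is invertible. The projections onto $H^1_0(B_R)$ converge strongly to the identity, and the profiles form a compact family. Hence the restrictions are uniformly invertible for large $R$, and the claim follows.

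For $\|\phi\|\le1$, \eqref{theta} gives $\|J_s''(W+\phi)-J_s''(W)\|\lesssim k^{1/2}\|\phi\|$. By Proposition \ref{P:error} and the contraction principle, \eqref{aux} has a unique solution of norm at most $1/k$, and its norm is $\tO(k^{-9/2})$. Uniqueness gives the invariance, and the implicit function theorem gives the smoothness.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:red}.} Put $F=J_s(W+\phi)$.

{\it Step 1: critical points.} After scaling back to $B_1$, our parameters are local coordinates for the following data: the height and scale of the two axial bubbles, the radius, phase and scale of each ring, and $O\in SO(3)$. In that picture \eqref{W} is $\chi(|x|)$ times the sum of the bubbles, plus $\gamma(|x|)$ times their total charge. In this step we vary these data, and view the result in $B_{1/s}$ with the factor $s$ frozen.

Suppose we are at a critical point of $F$, and let $z=\max\|Z_\nu\|$. The family $(Z_\nu)$ is $\mathcal G$ invariant. So the axial $Z_\nu$ come from dilation and vertical translation, and the others are even in $x_3$. By \eqref{onto} there is a curve of data along which $\dot U_\nu=Z_\nu$ for every $\nu$. We may choose it so that $\dot\var_\nu/\var_\nu$, $\dot x_\nu/\var_\nu$ and $\dot O$ are $O(z)$, because the surjections in \eqref{onto} form a compact family. Then
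\[
0=\dot F=\sum\int\psi_\nu Z_\nu(\dot W+\dot\phi).
\]
By \eqref{sums}, \eqref{theta} and \eqref{kernel}, $\dot W=Z_\nu+\tO(z)$ on $D_\nu$. Also $\int|\psi_\nu Z_\nu|\le Cz\var_\nu^{1/2}$. Differentiating the orthogonality conditions in \eqref{aux} gives $|\int\psi_\nu Z_\nu\dot\phi|\le Cz^2\|\phi\|$. Hence
\[
cz^2\le\sum\int\psi_\nu Z_\nu^2\lesssim(k^{-1}+k\|\phi\|)z^2 .
\]
So $z=0$ for large $n$, and $W+\phi$ is a critical point of $J_s$.

{\it Step 2: the value of $F$.} We have
\begin{equation}\label{taylor}
F-J_s(W)=J_s'(W)\phi+\int_0^1(1-\sigma)J_s''(W+\sigma\phi)[\phi,\phi]\,d\sigma .
\end{equation}
By \eqref{theta}, $\|J_s''(W+\sigma\phi)\|\lesssim k^{2/3}$. So \eqref{taylor} is $\tO(k^{2/3-9})$. Since $9-\frac23>\frac{33}4$, Proposition \ref{P:energy} gives the first estimate in \eqref{expansion}.

{\it Step 3: the derivatives.} Now $y$ is fixed, so the centres $x_\nu$ do not move. To differentiate at $s=s_0$, we pull everything back to $B_{1/s_0}$ by
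\[
\Phi_s(x)=\Big(\chi(s_0|x|)+\frac{s_0}s\big(1-\chi(s_0|x|)\big)\Big)x,\qquad|\log(s/s_0)|\le c .
\]
This diffeomorphism is the identity for $|x|\le1/(4s_0)$, and $s\Phi_s(x)=s_0x$ for $|x|\ge1/(2s_0)$. Thus $V(s\Phi_s)$ and $\gamma(s|\Phi_s|)$ do not depend on $s$ near the boundary. By \eqref{hardy}, the quadratic and sextic forms in the pulled back functional have uniformly bounded derivatives of each order in $\log s$. We keep the names $J_s$, $W$, $\phi$ for the pulled back objects.

The derivatives of each order of $\log\var_\nu$ and $\beta$ with respect to $\log a$ and $\log\var$ are bounded. It follows that $\|\cD^jW\|\le C_jnk$ for all $j$, and that $|\cD W|\le C\sum\theta_\nu+Cas$. Hence
\[
|\cD^j(J_s(W)-F_0)|+\|\cD^j(J_s'(W))\|_{H^{-1}}\le C_jk^7,\qquad\|\cD W\|_6\lesssim k^{1/6}.
\]
The exponent $7$ does not depend on $j$. Apply \eqref{interp} with $j$ large, together with Propositions \ref{P:error} and \ref{P:energy} for a larger $C_1$. This gives
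\[
|\cD(J_s(W)-F_0)|\lesssim k^{-33/4},\qquad\|\cD(J_s'(W))\|_{H^{-1}}\lesssim k^{-9/2}.
\]
Now differentiate \eqref{taylor}. With $\phi$ held fixed, the derivative is $\tO(k^{-9/2}\|\phi\|+k^{2/3}\|\phi\|^2)=\tO(k^{2/3-9})$. The variation of $\phi$ contributes $\sum\int\psi_\nu Z_\nu\cD\phi$. By the differentiated orthogonality conditions this is at most $C\sum\|Z_\nu\|\|\phi\|\lesssim k^{1/2-9}$. This proves \eqref{expansion}.\qed

\section{Nonexistence}

We return to general $N\ge3$. For Theorem \ref{T:large} we use the classical method of logarithmic convexity, on horospheres. No decay rate for $u$ is needed, because the Gagliardo-Nirenberg inequality on each horosphere absorbs the nonlinear term.

\medskip\noindent
{\bf Proof of Theorem \ref{T:large}.} Let $u$ be a solution and $\sigma=\la-\la_1\ge0$. The Brezis-Kato argument on geodesic balls of radius one shows that $u$ is bounded. Hence $u\in H^2(\bn)$. In the half space model write $u(x,e^{-t})=e^{-(N-1)t/2}Y(x,t)$, with $x\in\R^{N-1}$. Then $u^2dV_{\bn}=Y^2dx\,dt$ and
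\[
Y_{tt}+e^{-2t}\De_xY+\sigma Y+|u|^{2^*-2}Y=0 .
\]
With all integrals over $\R^{N-1}$, define functions of $t$ by
\[
h=\int Y^2,\quad D=\int Y_t^2,\quad A=e^{-2t}\int|\nabla_xY|^2,\quad B=\int|u|^{2^*-2}Y^2,
\]
and put $P=A-D-\sigma h-\frac{N-2}NB$. Since $u\in H^2\cap L^\infty$, these functions and $h'$ belong to $W^{1,1}(\R)$. In particular they tend to $0$ as $t\to\infty$. The equation gives
\begin{equation}\label{ident}
P'=-2A+\frac{2(N-1)}NB,\qquad h''=4D+2P-\frac4NB .
\end{equation}
Let $\theta=\frac2{N-1}$. As $2^*-2>2\theta$ and $u$ is bounded, the Gagliardo-Nirenberg inequality in $\R^{N-1}$ gives
\[
B\le Ce^{-2t}\int|Y|^{2+2\theta}\le Ch^\theta A .
\]
From now on $t$ is large, so that $B\le A/2$. Then $P'\le-A$, which shows that $P\ge0$. It also gives $P'\le-P-D$. Integrating and using the Cauchy-Schwarz inequality,
\[
P(t)\ge\int_t^\infty e^{r-t}D(r)\,dr\ge\Big(\int_t^\infty\sqrt{D(r)}\,dr\Big)^2\ge h(t).
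\]
Consequently $A\le2(P+D+\sigma h)\le C(P+D)$. Since $h'^2\le4hD$, \eqref{ident} yields, for large $t$ with $h(t)>0$,
\[
h''\ge4(1-C_0h^\theta)D+P\ge(1-C_0h^\theta)\frac{h'^2}h+h .
\]
Let $\Gamma$ be a primitive of $h^{-1}\exp(C_0h^\theta/\theta)$. The last inequality gives $(\Gamma\circ h)''\ge1$.

Suppose $h(t_0)>0$ for some large $t_0$, and let $[t_0,t_1)$, $t_1\le\infty$, be the maximal interval on which $h>0$. As $t\to t_1$ we have $h\to0$, so $\Gamma\circ h\to-\infty$. This contradicts $(\Gamma\circ h)''\ge1$. Hence $u$ vanishes on an open set, and $u\equiv0$ by unique continuation.\qed

\medskip
For radial solutions, the Pohozaev identity on the first nodal domain forces the solution to be too small on the second.

\medskip\noindent
{\bf Proof of Theorem \ref{T:radial}.} By \cite{GS} and Theorem \ref{T:large} we may assume $0<\mu<\frac14$. Let $u(r)$ be a sign changing solution, where $r$ is the geodesic distance from $0$. We may assume $u(0)>0$. Let $r_0$ be the first zero of $u$, so that $u'(r_0)<0$, and let $R=\tanh\frac{r_0}2$.

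Apply the Pohozaev identity to \eqref{euclid} on $B_R$. Since $V+\frac12x\cdot\nabla V=V\cosh r$, it reads
\[
\frac12\sinh^Nr_0\;u'(r_0)^2=\mu\int_0^{r_0}u^2\cosh r\,\sinh^{N-1}r\,dr .
\]
For $u\ge0$ we have $u^2\le\la u+u^{2^*-1}$. When $4\le N\le6$ this holds because $\la>1$ and $2^*-1\ge2$. When $N=3$ it holds because $u\le\frac34+u^4$. Integrating the equation,
\[
\int_0^{r_0}(\la u+u^{2^*-1})\sinh^{N-1}r\,dr=\sinh^{N-1}r_0\,|u'(r_0)| .
\]
Combining these facts, we get
\begin{equation}\label{slope}
\sinh r_0\,|u'(r_0)|\le2\mu\cosh r_0\le\frac12\cdot\frac{1+R^2}{1-R^2}.
\end{equation}

Let $(r_0,r_1)$, $r_1\le\infty$, be the next nodal interval. There $|u|\cosh^{N-2}\frac r2$ is a radial superharmonic function of the Euclidean variable $x$, by \eqref{euclid}. So it lies below the radial harmonic function with the same Cauchy data at $|x|=R$. Using $|x|\,\partial_{|x|}=\sinh r\,\partial_r$ and $|x|<1$, we obtain
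\[
|u(r)|\cosh^{N-2}\frac r2\le\sinh r_0\,|u'(r_0)|\,\frac{1-R^{N-2}}{N-2}\,\cosh^{N-2}\frac{r_0}2\le\frac12\cosh^{N-2}\frac{r_0}2 .
\]
The last step uses \eqref{slope} and $(1+R^2)(1-R^{N-2})\le(N-2)(1-R^2)$. Since $\frac4{N-2}\ge1$ and $\cosh\frac r2\ge\cosh\frac{r_0}2\cosh\frac{r-r_0}2$, it follows that
\[
|u|^{2^*-2}\le q(r):=\frac12\cosh^{-2}\frac{r-r_0}2\qquad\text{on }(r_0,r_1).
\]
Let $Y=u\sinh^{(N-1)/2}r$ on $(r_0,r_1)$, extended by zero. Then $Y\in H^1_0(r_0,\infty)$, and the equation gives
\[
\int\Big[Y'^2+\Big(\kappa^2+\frac{(N-1)(N-3)}{4\sinh^2r}\Big)Y^2\Big]=\int|u|^{2^*-2}Y^2\le\int qY^2 .
\]
But $\tanh\frac{r-r_0}2$ is a positive solution of $-\psi''=q\psi$ on $(r_0,\infty)$, so $\int qY^2\le\int Y'^2$. As $\kappa>0$, this forces $Y=0$, a contradiction.\qed

\section{Existence}

We now prove Theorem \ref{T:exist}. In dimension three it remains to find a critical point of the function $F$ of Theorem \ref{T:red}.

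\medskip\noindent
{\bf Proof of Theorem \ref{T:exist} for $N=3$.} Write
\[
F_0=2\pi a^2(2\kappa w^2s-\La)+b_1\var^3-b_2s^2\var^2,\qquad
b_1=\frac{\zeta(3)bk^4}{2\pi^2\rho_1^3},\quad b_2=2\mu mk .
\]
For $y$ with $\La<k^{-1/3}$ and $\omega\in\cZ$, define the positive smooth functions
\[
s_*=\frac\La{2\kappa w^2},\qquad\var_*=\frac{2b_2s_*^2}{3b_1},\qquad
H=\frac13b_2s_*^2\var_*^2,\qquad a_*^2=\frac{3H}{\pi\La}.
\]
In the variables $X_1=a^2/a_*^2$, $X_2=s/s_*$, $X_3=\var/\var_*$ we have
\[
F_0=H(y)\Psi(X),\qquad\Psi=6X_1(X_2-1)+2X_3^3-3X_2^2X_3^2 .
\]
The point $(1,1,1)$ is critical for $\Psi$, with value $-1$. The Hessian there has determinant $-216$ and trace $0$. By the Morse lemma there are coordinates $z$ near this point, and $r\in(0,\frac12)$, such that
\[
\Psi=-1+z_1^2+z_2^2-z_3^2\qquad\text{on }\mathcal C=\{z_1^2+z_2^2\le r^2,\ |z_3|\le r\}.
\]

By Theorem \ref{T:rings}, $H\asymp k^{-5}\La^6m^3/b^2$. Choose $y_0$ with $\La\le3k^{-1/2}$ and with $\omega$ independent of $n$. Let $\mathcal Y=\{y:H(y)\le8H(y_0)\}$. Since $\La\ge k^{-1/2}$ and $m^3/b^2\ge c$, on $\mathcal Y$ we have $\La\asymp k^{-1/2}$ and $m^3/b^2\le C$. So $\omega$ stays in a fixed compact subset of $\cZ$, and $\mathcal Y$ is compact by \eqref{ringbounds}. Moreover, on $\mathcal Y$,
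\[
s_*\asymp k^{-1/2},\qquad\var_*\asymp k^{-4},\qquad a_*\asymp k^{-15/4},\qquad H\asymp k^{-8}.
\]
Thus $\mathcal C\times\mathcal Y$ consists of admissible parameters, for suitable $C_1$ and $\cZ_0$ independent of $n$. By Theorem \ref{T:red}, $G=F-c_k$ satisfies
\[
G=H(y)\big(\Psi+o(1)\big),\qquad\nabla_zG=H(y)\big(\nabla_z\Psi+o(1)\big)
\]
uniformly on $\mathcal C\times\mathcal Y$. In particular $-2H\le G\le-H/2$ for large $n$.

We conclude with Wa\.zewski's retraction argument. Suppose $G$ has no critical point in $\mathcal C\times\mathcal Y$. Follow the ascending gradient flow of $G$, for a product metric in $(z,y)$, starting from the disc $\{z\in\mathcal C,\ z_3=0,\ y=y_0\}$. Along the flow $G\ge-2H(y_0)$. So $H(y)\le4H(y_0)$, and $y$ stays in the interior of $\mathcal Y$. The flow points strictly inward on $|z_3|=r$ and strictly outward on $z_1^2+z_2^2=r^2$. By compactness $G$ increases at a rate bounded below. Hence every trajectory reaches $z_1^2+z_2^2=r^2$, at a time which depends continuously on the starting point. The value of $(z_1,z_2)$ at that time defines a retraction of the disc onto its boundary, which is impossible.

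So for every large $n$, problem \eqref{main} has a solution of energy $c_k+o(1)$, and $c_k\to\infty$. It changes sign because there is no positive solution for $N=3$ \cite{MS}. It is not radial about any point, by Theorem \ref{T:radial}.\qed

\medskip\noindent
{\bf Proof of Theorem \ref{T:exist} for $N\ge4$.} Write $x=(z_1,z_2,x')\in\mathbb C^2\times\R^{N-4}$ and $\Pi=\{z_1=z_2=0\}$. For $l\ge1$ consider the functions satisfying
\begin{equation}\label{sym}
v(e^{i\theta}z_1,e^{i\theta}z_2,x')=v(x)\quad(\theta\in\R),\qquad v(e^{i\pi/l}z_1,z_2,x')=-v(x).
\end{equation}
An example is $\chi(|x|)\,\mathrm{Re}(z_1\bar z_2)^l$. Let $S_l$ be the infimum of $\|v\|^2/\|v\|_{2^*}^2$ over such functions in $D^{1,2}(\R^N)$. Let $S_{l,\la}$ be the infimum of $\|u\|_\la^2/\|u\|_{2^*}^2$ over such functions in $H^1(\bn)$. By the Brezis-Lieb lemma, a nonzero weak limit of a normalised minimising sequence for either quotient is a minimiser. By symmetric criticality, a multiple of a minimiser solves the corresponding equation.

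{\it Step 1: $S_l$ is attained and $S_l\to\infty$.} Let $v_j$ be bounded in $D^{1,2}(\R^N)$ and invariant under the circle action, with $\|v_j\|_{2^*}=1$. Take $x_j,r_j$ from Lemma \ref{L:cocompact}. Then $\mathrm{dist}(x_j,\Pi)/r_j$ is bounded. Otherwise the circle action would produce arbitrarily many disjoint balls, each carrying a fixed amount of $\int|v_j|^{2^*}$. So we may take $x_j\in\Pi$, and then the rescaling preserves \eqref{sym}. Hence $S_l$ is attained.

If $S_l$ were bounded along a subsequence, the same argument would give functions $v_l$ satisfying \eqref{sym} with a nonzero weak limit as $l\to\infty$. This is impossible, since for every test function $\psi$,
\[
2\int v_l\psi=\int v_l\big(\psi(x)-\psi(e^{i\pi/l}z_1,z_2,x')\big)\to0 .
\]

{\it Step 2: $S_{l,\la}<S_l$} (compare \cite{MM}). Let $v$ attain $S_l$. Its Kelvin transform is smooth and satisfies \eqref{sym}, so it vanishes at $0$. Hence $|v|+|x||\nabla v|\le C|x|^{1-N}$ at infinity. The function $v_\var=\chi(|x|)\var^{1-N/2}v(x/\var)$ then satisfies
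\[
\|v_\var\|^2=\|v\|^2+O(\var^N),\qquad\|v_\var\|_{2^*}^2=\|v\|_{2^*}^2+O(\var^N),\qquad\int Vv_\var^2\ge c\var^2 .
\]
As $\mu>0$, the claim follows from \eqref{conf}.

{\it Step 3: $S_{l,\la}$ is attained.} Let $u_j$ be a minimising sequence with $\|u_j\|_{2^*}=1$, and fix $p\in(2,2^*)$. Suppose $u_j\to0$ in $L^p(\bn)$, and put $u_j^\sharp=\mathrm{sgn}(u_j)(|u_j|-1)_+$. Then $\|u_j-u_j^\sharp\|_{2^*}\to0$ and $\int_{\{|u_j|>1\}}u_j^2\,dV_{\bn}\to0$. So
\[
\|u_j\|_\la^2=\|u_j-u_j^\sharp\|_\la^2+\|u_j^\sharp\|_{\la_0}^2+o(1)\ge S_l+o(1),
\]
contradicting Step 2. By \eqref{cover}, along a subsequence there are geodesic balls $B(x_j,1)$ on which $\int|u_j|^p\,dV_{\bn}\ge c$. As in Step 1, the $x_j$ stay at bounded geodesic distance from $\Pi\cap\bn$. Hyperbolic translations by points of $\Pi\cap\bn$ preserve \eqref{sym}, so we may assume that the $x_j$ are bounded in $\bn$. Rellich's theorem now gives a nonzero weak limit.

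We obtain a solution of energy $\frac1NS_{l,\la}^{N/2}$. By \eqref{hardy} and Step 1, $S_{l,\la}\ge(1-4\mu)S_l\to\infty$. The solution changes sign by \eqref{sym}. A nonzero function in $L^2(\bn)$ is radial about at most one point. Such a point would be fixed by the second isometry in \eqref{sym}, forcing $u=-u$. So the solution is not radial.\qed

\section{Appendix}

The space $\bn$ is the ball $B_1\subset\R^N$ with the metric $V(x)|dx|^2$. Its volume element is $dV_{\bn}=V^{N/2}dx$, and the geodesic distance $r$ from the origin satisfies $|x|=\tanh\frac r2$. In the half space model the Laplace-Beltrami operator is $x_N^2\De-(N-2)x_N\partial_N$.

The map $u\mapsto v=V^{(N-2)/4}u$ is an isomorphism of $H^1(\bn)$ onto $H^1_0(B_1)$. It preserves the $L^{2^*}$ norm, and
\begin{equation}\label{conf}
\|u\|_\la^2:=\int\big(|\nabla_{\bn}u|^2-\la u^2\big)dV_{\bn}=\int_{B_1}\big(|\nabla v|^2-\mu Vv^2\big)dx .
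\end{equation}
It transforms \eqref{main} into
\begin{equation}\label{euclid}
-\De v-\mu Vv=|v|^{2^*-2}v,\qquad v\in H^1_0(B_1).
\end{equation}
Since $\la_1$ is the bottom of the spectrum of $-\De_{\bn}$ (see \cite{MS}),
\begin{equation}\label{hardy}
\int_{B_1}Vv^2\le4\int_{B_1}|\nabla v|^2,\qquad v\in H^1_0(B_1).
\end{equation}
Summing the Sobolev inequality over a covering by unit geodesic balls with bounded overlap gives, for $2<p<2^*$,
\begin{equation}\label{cover}
\|u\|_{L^p(\bn)}^p\le C\sup_x\|u\|_{L^p(B(x,1))}^{p-2}\,\|u\|_{H^1(\bn)}^2 .
\end{equation}

\begin{lemma}[\cite{So}]\label{L:cocompact}
Let $v_j$ be bounded in $D^{1,2}(\R^N)$ with $\|v_j\|_{2^*}=1$. Then there are $x_j\in\R^N$ and $r_j>0$ such that a subsequence of $r_j^{(N-2)/2}v_j(x_j+r_j\,\cdot)$ has a nonzero weak limit.
\end{lemma}

Finally, let $G$ be a smooth function on an interval of fixed length, with values in a Banach space. The Landau-Kolmogorov inequality states that for $j\ge2$,
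\begin{equation}\label{interp}
\|G'\|_\infty\le C_j\Big(\|G\|_\infty+\|G\|_\infty^{1-1/j}\|G^{(j)}\|_\infty^{1/j}\Big).
\end{equation}

\end{document}
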